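\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Solve}{\textsc{Solve}}

\title{Simplifying PPSZ for $3$-SAT using Earliest Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the $2n$ literals of a satisfiable CNF formula at random. The
\emph{earliest solution} is the satisfying assignment that is
lexicographically first in this order. It remains the earliest when its own
literals are moved forward. From this fact we derive a short proof that $3$-SAT
can be solved in expected time $O(1.30704^n)$ and $4$-SAT in expected time
$O(1.46899^n)$. These bounds are due to Hertli, and they imply the bounds
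$O(1.32065^n)$ and $O(1.46928^n)$ of Hertli, Moser, and Scheder. A single
induction replaces both the analysis of critical clause trees and the separate
argument for formulas with many solutions. Apart from calculus, the only result
we use without proof is Jensen's inequality.
\end{abstract}

\section{Introduction}

One way to look for a solution of a $k$-CNF formula is to set its variables one
at a time in random order, deducing a value when this is easy and guessing it
otherwise. Paturi, Pudl\'ak, and Zane~\cite{ppz} studied this method with
deductions from unit clauses. The algorithm PPSZ of Paturi, Pudl\'ak, Saks, and
Zane~\cite{ppsz} deduces more. On a $3$-CNF formula with a unique solution it
guesses about $(2\ln2-1)n$ variables on average, which leads to running time
$O(1.30704^n)$. The proof attaches a \emph{critical clause tree} to each
variable, turns cuts of the tree into derivable clauses, and bounds the
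probability of a cut with the FKG inequality.

One would expect additional solutions to help, but they keep these trees from
growing, and for years the bounds for general $3$-SAT were weaker. Iwama and
Tamaki~\cite{it04}, Rolf~\cite{rolf}, and Iwama, Seto, Takai, and
Tamaki~\cite{istt} narrowed the gap by combining PPSZ with Sch\"oning's random
walk~\cite{schoening}. Hertli, Moser, and Scheder~\cite{hms} observed that the
trees grow freely at a \emph{critical} variable, one on which all solutions
agree. Together with subcube partitions, a numerically optimized distribution
on orders, and a refined random walk from~\cite{istt}, this gave them
$O(1.32065^n)$.

\paragraph{Hertli's theorem.}
Hertli~\cite{hertli} closed the gap. He considers a process that repeatedly
sets a random literal among those that preserve satisfiability. The difficulty
is that the solution produced by this process is correlated with the order in
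which the variables are set, whereas the bound of~\cite{ppsz} concerns a fixed
solution and a uniform order. He overcomes it with a cost function, whose change
in one step is controlled by several lemmas on restricted formulas. Scheder and
Steinberger~\cite{ss} simplified this analysis, and Scheder~\cite{schedercsp}
did the same for larger domains. The proof in~\cite{ss} is the simplest one
known to us. Like Hertli's, it has two layers: it quotes the tree bound
of~\cite{ppsz} and then transfers that bound to the correlated setting.

\paragraph{Faster algorithms.}
Considerably longer analyses improve the base
slightly~\cite{scheder,jiangcai}. Since October 2026, several preprints have
announced subexponential algorithms for
$3$-SAT~\cite{anthropic,openai,mazorpass,ring}, which imply all of the bounds
above. The routes of~\cite{anthropic} (as described in~\cite{majdoddin}) and
of~\cite{ring} combine the sparsification lemma with an algebraic counting
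algorithm. We have not gone through the proofs in these four preprints, and we
use nothing from them.

\subsection{Our Contribution}

We prove the following theorem of Hertli from first principles. The proof is
our contribution; the bounds are not new. For $k\ge3$ let
\[
 R_k:=\int_0^1\frac{(k-1)z^{k-2}}{1+z+\dots+z^{k-2}}\,dz .
\]

\begin{theorem}\label{t.main}
Fix $k\ge3$ and $p>1-R_k$. Some randomized polynomial-time algorithm, given a
satisfiable $(\le k)$-CNF formula on $n$ variables, returns a solution with
probability at least $2^{-pn}$.
\end{theorem}

\begin{theorem}\label{t.numbers}
A solution of a satisfiable $(\le3)$-CNF formula can be found in polynomial time
with probability at least $1.30704^{-n}$, and with certainty in expected time
$O(1.30704^n)$. For $(\le4)$-CNF formulas the same holds with base $1.46899$.
\end{theorem}

Theorem~\ref{t.numbers} contains all the bounds of~\cite{hms}: expected time
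$O(1.32065^n)$ for $3$-SAT, and success probabilities $\Omega(1.32153^{-n})$ for
$3$-SAT and $\Omega(1.46928^{-n})$ for $4$-SAT in subexponential time.

The idea is to drive Hertli's process by one random order of all $2n$ literals.
The process then returns the earliest solution, so ``the output is $\alpha$'' is
a \emph{monotone} event. We prove the PPSZ estimate conditioned on an arbitrary
monotone event (Lemma~\ref{l.refute}). This stronger statement is no harder to
prove, because it is just the hypothesis that the induction needs in order to
pass from one literal of a clause to the next. The two layers of the earlier
proofs thus become one. We need no trees, cuts, resolution, or FKG inequality,
and we never compare the output distributions of a formula and its restrictions.

The remaining ingredients are borrowed. The algorithm is Hertli's variant of
PPSZ, except that it deduces by clause branching in the style of Monien and
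Speckenmeyer~\cite{ms}, cut off at constant depth. The ideal run, the charges,
and the logarithmic inequality in Section~\ref{s.main} come from~\cite{hertli},
and we arrange them as a change of measure as in~\cite{ss}. The monotonicity we
use is a counterpart of Hertli's lemma that setting a literal of $\alpha$ cannot
make $\alpha$ a less likely output. Random times, the recursion~\eqref{e.q}, and
the constant $R_k$ come from~\cite{ppsz}, and their use for critical variables
from~\cite{hms}. The induction in Lemma~\ref{l.refute} follows the growth of a
critical clause tree, and its step~\eqref{e.step} rests on the one-variable case
of Harris's inequality~\cite{harris}.

\subsection{Notation}

Throughout, $F$ is a satisfiable $(\le k)$-CNF formula on $n$ variables, that
is, a set of clauses, each a set of at most $k$ literals. The complement of a
literal $u$ is $\bar u$. A \emph{partial assignment} is a set $\rho$ of literals
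with no complementary pair, and $\rho+u$ stands for $\rho\cup\{u\}$. A
\emph{solution} is a partial assignment of size $n$ that meets every clause.
We call $\rho$ \emph{extendable} if some solution contains it. A literal $u$ is
\begin{itemize}
\item \emph{free} at $\rho$ if neither $u$ nor $\bar u$ is in $\rho$;
\item \emph{safe} at $\rho$ if it is free and $\rho+u$ is extendable;
\item \emph{critical} at $\rho$ if $u$ is safe and $\bar u$ is not.
\end{itemize}
A critical literal lies in every solution containing $\rho$. We call its
variable critical as well. We abbreviate ``uniformly at random'' to u.a.r., and
$\log$ has base $2$.

\section{Proof of the Main Theorems}\label{s.main}

\begin{definition}
A set $\sigma$ of literals is \emph{$0$-refuted} if it contains a complementary
pair. For $d\ge1$, it is \emph{$d$-refuted} if it is $0$-refuted or if there is
a clause $C\in F$ such that $\sigma+u$ is $(d-1)$-refuted for every $u\in C$.
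\end{definition}

By induction on $d$, a superset of a $d$-refuted set is $d$-refuted, and no
subset of a solution is $d$-refuted. As $F$ has $O(n^k)$ clauses, the definition
can be checked in polynomial time for fixed $k$ and $d$. So
Algorithm~\ref{a.solve} runs in polynomial time.

\begin{algorithm}[ht]
\caption{$\Solve($formula $F$, depth $d)$}\label{a.solve}
\begin{algorithmic}
\STATE $\rho\leftarrow\emptyset$
\FOR{$n$ steps}
  \IF{$\rho+\bar u$ is $d$-refuted for some free literal $u$}
    \STATE add the first such $u$, in a fixed order, to $\rho$
      \quad($u$ is \emph{forced})
  \ELSE
    \STATE add to $\rho$ a free literal $u$ chosen u.a.r.
      \quad($u$ is \emph{guessed})
  \ENDIF
\ENDFOR
\RETURN $\rho$
\end{algorithmic}
\end{algorithm}

\paragraph{The ideal run.}
If $\rho$ is extendable, a forced literal is critical. Hence $\Solve$ succeeds
exactly if all its guesses are safe. The \emph{ideal run} is the process
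obtained from $\Solve$ by drawing each guess u.a.r.\ from the \emph{safe}
literals. It serves only the analysis. It can be started at any extendable
partial assignment, and it continues until it reaches a solution.

\begin{lemma}\label{l.critical}
For $k\ge3$ and $p>1-R_k$ there is a depth $d$, depending only on $k$ and $p$,
with the following property. If $u$ is critical at $\rho_0$, then the ideal run
started at $\rho_0$ guesses $u$ with probability at most $p$.
\end{lemma}

We prove the lemma in Section~\ref{s.lemma} and first show how it gives the
theorems.

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $d$ from Lemma~\ref{l.critical} and start the ideal run at $\emptyset$.
Suppose that step $i$ is a guess among $s$ safe literals, $c$ of which are
critical, and put $r_i:=c/s$. There are then $s+c$ free literals, so $\Solve$
would pick any given safe literal with $1/(1+r_i)$ times the probability that
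the ideal run does. For a forced step put $r_i:=0$. Summing over all successful
runs and using Jensen's inequality, we get
\begin{equation}\label{e.jensen}
 \Pr[\Solve\text{ succeeds}]
 =\E\Big[\prod_{i=1}^n\frac1{1+r_i}\Big]
 \ge 2^{-\E\left[\sum_i\log(1+r_i)\right]},
\end{equation}
where the expectations refer to the ideal run.

Charge $1$ for guessing a critical literal, $p$ for guessing any other literal,
and nothing for a forced step. The denominator in the definition of $R_k$ is at
least $1+z^{k-1}$, so $1-p<R_k\le\ln2<1/(2\ln2)$. The concave function
$\log(1+r)$ lies below its tangent at $r=1$, and thus for $r\in[0,1]$,
\[
 \log(1+r)\le 1-\frac{1-r}{2\ln2}\le r+p(1-r).
\]
For $r=r_i$, the right-hand side is the expected charge of a guess at step $i$,
given the earlier steps. Hence $\E[\sum_i\log(1+r_i)]$ is at most the expected
total charge.

Now fix a variable $x$ and follow the run until $x$ is set or becomes critical.
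If $x$ is set first, its charge is $p$. If it becomes critical first, the rest
of the run is an ideal run started at the current partial assignment, and by
Lemma~\ref{l.critical} the expected charge for $x$ is at most $p$. So the
expected total charge is at most $pn$, and \eqref{e.jensen} is at least
$2^{-pn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.numbers}]
Integration gives $R_3=2-2\ln2$ and $R_4=3-\frac32\ln3-\frac{\pi}{2\sqrt3}$, so
$2^{1-R_3}<1.307032$ and $2^{1-R_4}<1.468984$. Apply Theorem~\ref{t.main} with
$2^p=1.307035$ and $2^p=1.468985$, respectively. To find a solution with
certainty, repeat until one appears. The slack in the base absorbs the
polynomial time per repetition.
\end{proof}

\section{Proof of Lemma~\ref{l.critical}}\label{s.lemma}

\subsection{Refutations under a Monotone Condition}

For $t\in[0,1]$ define numbers $q_d(t)\in[0,1]$ by
\begin{equation}\label{e.q}
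 q_0(t):=0,\qquad q_d(t):=\big(t+(1-t)\,q_{d-1}(t)\big)^{k-1}.
\end{equation}
Suppose that each literal $y$ of a set $A$ receives an independent \emph{time}
$\tau(y)$, chosen u.a.r.\ from $[0,1]$. We write $A_t:=\{y\in A:\tau(y)<t\}$.
An event $W\subseteq[0,1]^A$ is \emph{monotone} if it is preserved whenever times
are decreased. The next lemma says that a wrong partial assignment is likely to
be refuted once a random part of a solution is added to it.

\begin{lemma}\label{l.refute}
Let $\alpha$ be a solution, let $\sigma$ be a partial assignment that is not
extendable, and let $A$ be the set of literals of $\alpha$ that are free at
$\sigma$. For all $d\ge0$, $t\in[0,1]$, and monotone events
$W\subseteq[0,1]^A$,
\[
 \Pr[\,W\text{ holds and }\sigma\cup A_t\text{ is $d$-refuted}\,]
 \ge q_d(t)\Pr[W].
\]
\end{lemma}

\begin{proof}
We use induction on $d$, for all $\sigma$ and $W$ at once. The case $d=0$ is
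trivial, so let $d\ge1$ and $q:=q_{d-1}(t)$. For $y\in A$, let $E_y$ be the
event that $(\sigma+\bar y)\cup A_t$ is $(d-1)$-refuted. This event is monotone.
We claim that for every monotone $W$,
\begin{equation}\label{e.step}
 \Pr[W\cap E_y]\ge\big(t+(1-t)q\big)\Pr[W].
\end{equation}
Condition on $\tau(y)=s$, and let $w(s)$ be the conditional probability of $W$.
If $s<t$, then $y\in A_t$, so $E_y$ holds. If $s\ge t$, then $W$ is a monotone
event in the times of $A\setminus\{y\}$, and the induction hypothesis for
$\sigma+\bar y$ shows that $W\cap E_y$ has conditional probability at least
$q\,w(s)$. Therefore
\[
 \Pr[W\cap E_y]\ge\int_0^t w(s)\,ds+q\int_t^1w(s)\,ds
 =q\Pr[W]+(1-q)\int_0^t w(s)\,ds .
\]
Since $w$ is non-increasing, the last integral is at least $t\Pr[W]$. This
proves~\eqref{e.step}.

The assignment $\sigma\cup A$ sets all variables and is not a solution, so some
clause $C$ consists of complements of literals in $\sigma\cup A$. Let
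$y_1,\dots,y_j$ be the literals of $A$ whose complements lie in $C$. As
$A\subseteq\alpha$ and $\alpha$ meets $C$, we have $j\le k-1$. Adding any
literal of $C$ other than $\bar y_1,\dots,\bar y_j$ to $\sigma$ creates a
complementary pair. So if $E_{y_1},\dots,E_{y_j}$ all hold, $C$ witnesses that
$\sigma\cup A_t$ is $d$-refuted. Intersections of monotone events are monotone,
so we may apply~\eqref{e.step} $j$ times, and we obtain
\[
 \Pr[W\cap E_{y_1}\cap\dots\cap E_{y_j}]
 \ge\big(t+(1-t)q\big)^j\Pr[W]\ge q_d(t)\Pr[W].\qedhere
\]
\end{proof}

\subsection{The Earliest Solution}

Let $u$ be critical at $\rho_0$. We show that the ideal run started at $\rho_0$
satisfies
\begin{equation}\label{e.guess}
 \Pr[u\text{ is guessed}]\le 1-\int_0^1q_d(t)\,dt .
\end{equation}

Give all $2n$ literals independent uniform times, which are distinct almost
surely, and let each guess be the earliest safe literal. This generates the
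ideal run. Indeed, the set of safe literals only shrinks, so the literals that
are safe now were candidates at every previous guess and were passed over.
Permuting their times does not change the run so far, and hence each of them is
equally likely to be the earliest.

For a solution $\alpha\supseteq\rho_0$, let $W_\alpha$ be the event that $\alpha$
is the \emph{earliest solution}, meaning that
\[
 \min_{y\in\alpha\setminus\beta}\tau(y)<\min_{y\in\beta\setminus\alpha}\tau(y)
 \qquad\text{for every other solution }\beta\supseteq\rho_0 .
\]
These events are pairwise disjoint. The event $W_\alpha$ is preserved when times
of literals of $\alpha$ are decreased. It does not depend on $\tau(u)$, because
$u$ lies in $\alpha$ and in every $\beta$.

The output $\alpha$ of the run is the earliest solution. To see this, take
another solution $\beta\supseteq\rho_0$ and consider the first step that adds a
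literal $y\notin\beta$. Just before this step we have
$\rho\subseteq\alpha\cap\beta$, so all literals of $\alpha\setminus\beta$ and
$\beta\setminus\alpha$ are safe. These include $\bar y$, so $y$ is not forced.
Thus $y\in\alpha\setminus\beta$ is guessed, and it is earlier than all of
$\beta\setminus\alpha$.

Now fix $\alpha$, and put $\sigma:=\rho_0+\bar u$, $A:=\alpha\setminus(\rho_0+u)$,
and $t:=\tau(u)$. Suppose that $W_\alpha$ holds and that $u$ is guessed, and let
$\rho\subseteq\alpha$ be the partial assignment just before this guess. All
literals of $\alpha\setminus\rho$ are safe, so none of them is earlier than $u$.
Hence $\rho_0\cup A_t\subseteq\rho$. Since nothing is forced at this step,
$\rho+\bar u$ is not $d$-refuted, and neither is its subset $\sigma\cup A_t$.

Condition on the times $\tau'$ of all literals outside $A$. This fixes $t$ and
makes $W_\alpha$ a monotone event in $[0,1]^A$. As $\sigma$ is not extendable,
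Lemma~\ref{l.refute} gives
\[
 \Pr[\,W_\alpha\text{ holds and $u$ is guessed}\mid\tau'\,]
 \le\big(1-q_d(\tau(u))\big)\cdot\Pr[W_\alpha\mid\tau'].
\]
The first factor on the right depends only on $\tau(u)$, and the second does not
depend on $\tau(u)$, so the two are independent. Taking expectations and summing
over $\alpha$ proves~\eqref{e.guess}.

\subsection{Choosing the Depth}

By induction, $q_d(t)$ is non-decreasing in $d$. Its limit $q(t)$ satisfies
$q(t)=(t+(1-t)q(t))^{k-1}$. Let $g(z):=1+z+\dots+z^{k-2}$. If $q(t)=z^{k-1}$
with $0\le z<1$, then $1-z=(1-t)(1-z^{k-1})$, that is, $1-t=1/g(z)$. Since $g$ is
increasing, it follows for every $z\in[0,1)$ that $q(t)>z^{k-1}$ whenever
$1-t<1/g(z)$. So for $t$ chosen u.a.r.\ from $[0,1]$, monotone convergence gives
\[
 \lim_{d\to\infty}\int_0^1q_d(t)\,dt=\E[q(t)]
 =\int_0^1\Pr\big[q(t)>z^{k-1}\big]\,(k-1)z^{k-2}\,dz
 \ge\int_0^1\frac{(k-1)z^{k-2}}{g(z)}\,dz=R_k .
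\]
Hence the right-hand side of~\eqref{e.guess} is at most $p$ for some $d$ that
depends only on $k$ and $p$. Lemma~\ref{l.critical} follows.\qed

\section{Conclusion}

The PPSZ estimate for a critical variable survives conditioning on any monotone
event, and the event that the ideal run returns a given solution is monotone.
These two facts carry the bound for a unique solution over to all satisfiable
formulas.

Like Hertli's, our algorithm sets forced literals as soon as it finds them. We
do not recover the further results of Scheder and Steinberger~\cite{ss}, who
also treat the original PPSZ algorithm and lift improvements from the unique
case to the general one. It would be interesting to know whether the gains
of~\cite{scheder,jiangcai} for a unique solution also survive conditioning on
the earliest solution.

\begin{thebibliography}{99}

\bibitem{anthropic}
Claude (Anthropic).
\newblock A $2^{o(n)}$ time algorithm for 3-SAT.
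\newblock Preprint, October 2026. \url{https://hexagonmath.org/pdf/2610.00577}.

\bibitem{harris}
T.~E. Harris.
\newblock A lower bound for the critical probability in a certain percolation
process.
\newblock {\em Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{hertli}
T.~Hertli.
\newblock 3-SAT faster and simpler -- Unique-SAT bounds for PPSZ hold in general.
\newblock {\em SIAM J. Comput.}, 43(2):718--729, 2014. arXiv:1103.2165.

\bibitem{hms}
T.~Hertli, R.~A. Moser, and D.~Scheder.
\newblock Improving PPSZ for 3-SAT using critical variables.
\newblock In {\em STACS}, 2011. arXiv:1009.4830.

\bibitem{istt}
K.~Iwama, K.~Seto, T.~Takai, and S.~Tamaki.
\newblock Improved randomized algorithms for 3-SAT.
\newblock In {\em ISAAC}, LNCS 6506, pages 73--84, 2010.

\bibitem{it04}
K.~Iwama and S.~Tamaki.
\newblock Improved upper bounds for 3-SAT.
\newblock In {\em SODA}, pages 328--329, 2004.

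\bibitem{jiangcai}
T.~Jiang and S.~Cai.
\newblock A better analysis for PPSZ for 3-SAT.
\newblock arXiv:2607.10697, 2026.

\bibitem{majdoddin}
R.~Majdoddin.
\newblock Lowered crossover points of Anthropic's subexponential 3-SAT algorithm.
\newblock arXiv:2610.41622, 2026.

\bibitem{mazorpass}
N.~Mazor and R.~Pass.
\newblock Counting from geographic information retrieval: An elementary
refutation of ETH.
\newblock ECCC TR26-347, 2026.

\bibitem{ms}
B.~Monien and E.~Speckenmeyer.
\newblock Solving satisfiability in less than $2^n$ steps.
\newblock {\em Discrete Appl. Math.}, 10(3):287--295, 1985.

\bibitem{openai}
OpenAI.
\newblock The exponential time hypothesis is false.
\newblock Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{ppsz}
R.~Paturi, P.~Pudl\'ak, M.~E. Saks, and F.~Zane.
\newblock An improved exponential-time algorithm for $k$-SAT.
\newblock {\em J. ACM}, 52(3):337--364, 2005.

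\bibitem{ppz}
R.~Paturi, P.~Pudl\'ak, and F.~Zane.
\newblock Satisfiability coding lemma.
\newblock {\em Chicago J. Theoret. Comput. Sci.}, Article 11, 1999.

\bibitem{ring}
A refutation of \#ETH via ring CSPs, and its algorithmic consequences.
\newblock arXiv:2612.34699, 2026.

\bibitem{rolf}
D.~Rolf.
\newblock Improved bound for the PPSZ/Sch\"oning-algorithm for 3-SAT.
\newblock {\em J. Satisf. Boolean Model. Comput.}, 1:111--122, 2006.

\bibitem{schedercsp}
D.~Scheder.
\newblock PPSZ on CSP instances with multiple solutions.
\newblock ECCC TR18-179, 2018.

\bibitem{scheder}
D.~Scheder.
\newblock PPSZ is better than you think.
\newblock {\em TheoretiCS}, 3, Article 5, 2024. arXiv:2207.11071.

\bibitem{ss}
D.~Scheder and J.~P. Steinberger.
\newblock PPSZ for general $k$-SAT -- making Hertli's analysis simpler and 3-SAT
faster.
\newblock In {\em CCC}, LIPIcs 79, pages 9:1--9:15, 2017. Extended version in
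{\em Comput. Complexity}, 2024.

\bibitem{schoening}
U.~Sch\"oning.
\newblock A probabilistic algorithm for $k$-SAT and constraint satisfaction
problems.
\newblock In {\em FOCS}, pages 410--414, 1999.

\end{thebibliography}

\end{document}
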